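# Multiwave imaging in an enclosure with absorbing walls: a sharp visibility condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acosta and Montalto proved that the initial pressure in an enclosure is stably determined by partial boundary data, provided that the geometric control condition holds and every absorbing part of the wall is observed. We remove the second hypothesis and halve the observation time. Stability is governed by a two-sided visibility condition in which rays end when they meet an unobserved wall at the Brewster angle. For positive impedance and finite order of contact, this condition is necessary and sufficient and determines the critical time. The source may be supported up to the boundary, and no convexity is assumed. We also obtain an exponentially convergent Neumann series. The results cover enclosures that are not exactly controllable in any time.

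## 1. Introduction

Let $(M,g)$ be a smooth compact connected Riemannian manifold with boundary, of dimension $n\ge2$. Fix a smooth positive density, used in all integrals, and let $\Delta$ be the associated weighted Laplacian. Let $q\ge0$ on $M$ and $a\ge0$ on $\partial M$ be smooth. Consider
$$
u_{tt}-\Delta u+qu=0,\qquad (\partial_{\mathbf n}u+au_t)|_{\partial M}=0,\qquad (u,u_t)|_{t=0}=(f,0). \tag{1}
$$
We wish to recover $f$ from $u|_{(0,T)\times\Gamma}$, where $\Gamma\subset\partial M$ is open and nonempty. This is the model of [AM]. The operator $c^2\Delta_{g_0}-q$ and impedance $\lambda$ used there correspond to $g=c^{-2}g_0$, the density $c^{-2}d\mathrm{Vol}_{g_0}$, and $a=c\lambda$.

Put
$$\|f\|_D^2=\int_M|\nabla f|^2+q|f|^2,\qquad E(f_0,f_1)=\tfrac12\big(\|f_0\|_D^2+\|f_1\|_{L^2}^2\big).$$
The data are supported in a compact set $K\subset M$, and $K=M$ is allowed. If $K=M$ and $q\equiv0$, statements about energy are understood modulo constants.

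### Known results

The geometric control condition (GCC) of Bardos, Lebeau and Rauch [BLR] holds in time $T$ if every ray of length $T$ meets $\Gamma$ at a nondiffractive point.

- Acosta and Montalto [AM] prove Lipschitz stability under GCC in time $T$ when $\{a>0\}\subset\Gamma$. They obtain a Neumann series when $\{a>0\}=\Gamma$.
- For $a\equiv0$, Stefanov and Yang [SY1] use both time directions, which halves the time. They assume that $\partial M$ is strictly convex and $K$ lies in the interior. Landweber's iteration for this model is studied in [SY2].
- For $a\equiv0$ and partial data, exponentially convergent series are due to Nguyen and Kunyansky [NK] under GCC, and to Chervova and Oksanen [CO] for interior sources visible without reflections.
- Palacios [P] allows interior attenuation and an impedance boundary in an unbounded domain. He proves stability under a two-sided condition, for interior sources and strictly convex $\Gamma=\{a>0\}$.

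In all these enclosure results, the unobserved wall absorbs no energy.

### The visibility condition

Embed $M$ in a closed manifold $\tilde M$. Near $\partial M$ use normal coordinates $(x,y)$, with $M=\{x\ge0\}$, and dual variables $(\xi,\eta)$. Put $z=(y,\eta)$ and $r(x,z)=1-|\eta|_x^2$, so that $S^*M=\{\xi^2=r\}$. The geodesic flow on $\mathbb R\times S^*\tilde M$ is generated by
$$X=\partial_t+\xi\partial_x+\tfrac12r_x\partial_\xi+Y,$$
where $Y=Y(x,z)$ is a vector field in $z$ and $Yr=0$.

Let $Z$ be $S^*M$ with $\xi$ and $-\xi$ identified at $x=0$. A boundary point of $Z$ is *hyperbolic* if $r>0$. The glancing set $\mathcal G=\{x=r=0\}$ splits into $\mathcal G_d$, where $r_x>0$, and $\mathcal G_0$, where $r_x\le0$.

A *ray* is a continuous curve in $Z$ with two properties. Away from $\mathcal G_0$, it is locally a geodesic with specular reflections. At each time $t_0$ when it lies in $\mathcal G_0$, it satisfies $x,|\xi|=o(|t-t_0|)$ and $\dot z(t_0)=Y$. These are the generalized bicharacteristics of Melrose and Sjöstrand. Every point lies on a ray defined for all times. If geodesics have no contact of infinite order with $\partial M$, this ray is unique and depends continuously on the point [MS], [H, §24.3].

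A point over $\Gamma$ is *detected* if it is nondiffractive, meaning that the geodesic of $\tilde M$ through it is outside $M$ at arbitrarily small positive or negative times.

The plane-wave reflection coefficient is $(\sqrt r-a)/(\sqrt r+a)$. Define the unobserved absorbing wall and its *Brewster set* by
$$W=\{a>0\}\setminus\Gamma,\qquad \mathcal B=\{x=0,\ y\in\overline W,\ r=a(y)^2\}.$$

**Definition.** Let $-T\le t_-\le0\le t_+\le T$ and $t_-<t_+$. A ray $\gamma:[t_-,t_+]\to Z$ is *$T$-hidden* if

1. $\gamma(0)$ lies over $K$;
2. $\gamma(t)$ is not detected for $t_-<t<t_+$;
3. for each sign, either $t_\pm=\pm T$ or $\gamma(t_\pm)\in\mathcal B$.

Condition $(V_T)$ holds if there is no $T$-hidden ray and $a>0$ on $K\cap\overline W$.

### New results

Call a bounded weight $\omega$ *admissible* if it vanishes off $\Gamma$, is continuous and positive on $\Gamma$, and satisfies $\omega\ge a$ on $\Gamma\cap\{a<\epsilon_0\}$ for some $\epsilon_0>0$. The weight $1_\Gamma$ is always admissible.

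The *two-sided solution* $U$ with Cauchy data $(f_0,f_1)$ solves the wave equation on $\mathbb R\times M$ with
$$\partial_{\mathbf n}U+\operatorname{sgn}(t)\,aU_t=0.$$
This problem is dissipative in both time directions.

**Theorem 1 (stability).** *Assume $(V_T)$ and let $\omega$ be admissible. For all $(f_0,f_1)\in H^1\times L^2$ supported in $K$,*
$$E(f_0,f_1)\le C\int_{-T}^T\int_\Gamma\omega|U_t|^2, \tag{2}$$
*where the right side may be infinite. Consequently, for $f\in H^1$ supported in $K$, the solution of (1) satisfies*
$$\|f\|_D^2\le C\int_0^T\int_\Gamma\omega|u_t|^2 \tag{3}$$
*and $\|f\|_{H^1}\le C\|u\|_{H^1(0,T;L^2(\Gamma))}$. If $af|_{\partial M}=0$, then also $\|f\|_{L^2}\le C\|u\|_{L^2((0,T)\times\Gamma)}$.*

**Theorem 2 (sharpness).** *Let $K=M$, and assume that there is no contact of infinite order. Let $\omega\in C(\partial M)$ vanish off $\Gamma$, with $0\le\omega\le Ca$. If, for some $T'>T$, there is a $T'$-hidden ray that does not pass over $\partial\{a>0\}$, then (3) fails.*

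*In particular, if $a>0$ on $\partial M$ and $\{\omega>0\}=\Gamma$, then*
$$(V_T)\ \Longrightarrow\ (3)\ \Longrightarrow\ (V_{T'})\text{ for every }T'>T.$$

For the reconstruction, fix a smooth $\beta\ge0$ with $\{\beta>0\}=\Gamma$. Let $\tilde u$ solve (1) with impedance $\tilde a=a+\beta$, and put
$$Lf=\sqrt{2\tilde a}\,\tilde u_t|_{(0,T)\times\Gamma}.$$
We regard $L$ as a map from $H_K=\{f\in H^1:\operatorname{supp}f\subset K\}$, with norm $\|\cdot\|_D$, into $L^2$.

**Theorem 3 (reconstruction).** *The function $Lf$ is obtained from the measurement by solving one wave equation. If $\max_K\operatorname{dist}(\cdot,\Gamma)<T$, then*
$$f=\sum_{j\ge0}(I-L^*L)^jL^*(Lf)\quad\text{in }H_K.$$
*Under $(V_T)$, we have $\|I-L^*L\|<1$. If $\Gamma=\{a>0\}$ and $K=M$, the Neumann series of [AM] also converges exponentially under $(V_T)$.*

If $a>1$ on $W$, then $\mathcal B=\emptyset$, and for $K=M$ condition $(V_T)$ is GCC in time $2T$. This includes the setting $W=\emptyset$ of [AM], so their $H^1$ estimate and Neumann series hold in half the time. Our $L^2$ estimate has the restriction $af|_{\partial M}=0$, which [AM] do not need in their setting.

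The main novelty is the case $W\ne\emptyset$, which to my knowledge has not been treated. There the exact controllability used in [AM] can fail for every $T$ while (3) holds (§6).

**Example.** Let $M$ be the unit disc and $a>0$ a constant. Let $\partial M\setminus\Gamma$ be a closed arc of length $\alpha$, and let $\omega$ be continuous with $\{\omega>0\}=\Gamma$. Then (3) holds for some $T$ if and only if
$$\alpha<2\arcsin\min(a,1).$$
For $a=0$, the condition $\alpha<\pi$ suffices. Thus arbitrarily weak absorption can destroy Lipschitz stability.

### Method and credit

We argue by contradiction with defect measures [G], [Tr], as in [BG]. Boundary identities like Lemma 5 go back to [GL] and [Mi], and appear for impedance conditions in [GLS]. Diffractive points for the Neumann condition are treated in [CR]. The scale used in Lemma 6 is familiar from [T2], and the construction of rays in Lemma 7 follows the scheme of [MS]. The artificial damping $\beta$ is taken from [NK] and [CO].

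The new difficulty is that the wall might absorb the energy instantly at $t=0$. Lemma 8 excludes this by a causality argument.

## 2. Defect measures

We use the standard well-posedness theory and finite propagation speed; see [BLR], [NK], [CO]. The energy satisfies
$$E(t)+\Big|\int_0^t\int_{\partial M}a|U_t|^2\Big|=E(0). \tag{4}$$
Similarly, a forward solution with zero Cauchy data and $\partial_{\mathbf n}v+av_t=\sqrt a\,h$ satisfies
$$\|\sqrt a\,v_t\|_{L^2((0,T)\times\partial M)}\le\|h\|_{L^2}. \tag{5}$$

In §§2–4, $U=U_k$ is any sequence of two-sided solutions whose data tend weakly to zero in $H^1\times L^2$. We omit $k$ and pass to subsequences freely. By (4), the functions
$$h^\pm=1_{\{\pm t>0\}}\sqrt a\,U_t|_{\partial M}$$
tend weakly to zero in $L^2$.

Changing the data by $o(1)$ does not affect the measures below. We may therefore assume $f_0\in H^2$, $\partial_{\mathbf n}f_0=0$ and $f_1\in H_0^1$. Then $U\in H^2_{\rm loc}(\mathbb R\times M)$, which justifies the integrations by parts.

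In a boundary chart, write the density as $J\,dx\,dy$. Put $w=\chi J^{1/2}U$, where $\chi(t,x,y)$ is a real cutoff. The wave operator becomes $P=\partial_x^2+R(x)$. Here $R$ is a symmetric differential operator in $(t,y)$ with $t$-independent coefficients and principal symbol $\tau^2-|\theta|_x^2$.

We have $w\rightharpoonup0$ in $H^1$, and both $Pw$ and $w_x(0)$ are bounded in $L^2$. The argument $0$ denotes restriction to $x=0$. In the interior of $\{\chi=1\}$,
$$Pw=0,\qquad w_x(0)=\operatorname{sgn}(t)\,aw_t(0)+\tfrac{J_x}{2J}w(0). \tag{6}$$

An *operator* will mean a classical pseudodifferential operator in $(t,y)$ depending smoothly on $x$. Write $(\cdot,\cdot)$ for the product in $L^2(dt\,dy)$, and $\langle\cdot,\cdot\rangle$ for its integral over $x>0$. For symmetric $A$ and $B$ of orders $1$ and $0$,
$$-\operatorname{Im}(Aw,w_x)|_{x=0}=\operatorname{Im}\langle A_xw,w_x\rangle+\tfrac i2\langle[R,A]w,w\rangle+\operatorname{Im}\langle Aw,Pw\rangle, \tag{7}$$
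$$
\begin{aligned}
-\big[(Bw_x,w_x)+\operatorname{Re}(BRw,w)\big]_{x=0}
={}&\langle B_xw_x,w_x\rangle+\operatorname{Re}\langle(BR)_xw,w\rangle\\
&+\operatorname{Re}\langle[R,B]w,w_x\rangle+2\operatorname{Re}\langle BPw,w_x\rangle.
\end{aligned}\tag{8}
$$
Both follow by differentiating the expressions on the left in $x$.

Fix an even smooth $\psi$, supported in $[-1,1]$, equal to $1$ on $[-\frac12,\frac12]$, and nonincreasing on $[0,\infty)$.

**Lemma 4.** *The trace $w(0)$ is microlocally bounded in $H^1$ away from $\tau^2=|\theta|_0^2$, and $w(0)\to0$ in $H^{1/2}$.*

*Proof.* Let $\Lambda=\langle D_{t,y}\rangle$ and take $B=\Lambda^{-1}R(0)\Lambda^{-1}$ in (8). The right side is bounded. At $x=0$,
$$\operatorname{Re}(BRw,w)=\|\Lambda^{-1}Rw\|^2+O(\|w\|_{H^{1/2}}^2).$$
Thus $Rw(0)$ is bounded in $H^{-1}$, and ellipticity gives the first claim.

Let $G$ have symbol $\psi\big(\epsilon^{-1}(\tau^2-|\theta|_0^2)/(\tau^2+|\theta|_0^2)\big)$. Then $(1-G)w(0)$ is bounded in $H^1$ and tends to zero in $L^2$, so it tends to zero in $H^{1/2}$.

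For $v=\psi(x/\epsilon)Gw$, Green's formula gives
$$\|v_x\|^2=\langle Rv,v\rangle-\langle Pv,v\rangle-(v_x,v)|_{x=0}\le C\epsilon+o(1).$$
Also $\|\Lambda v\|\le C+o(1)$, with $C$ independent of $\epsilon$. Hence
$$\|v(0)\|_{H^{1/2}}^2\le2\|v_x\|\,\|\Lambda v\|\le C\sqrt\epsilon+o(1).$$
Let $\epsilon\to0$. ∎

By Lemma 4, we can extend $U$ to $\mathbb R\times\tilde M$ so that it tends to zero in $H^1_{\rm loc}$ outside $M$. Moreover, $\partial_{\mathbf n}U\to0$ in $H^{-1/2}_{\rm loc}$. The wave operator applied to the extension therefore tends to zero in $H^{-1}_{\rm loc}$. By [G], its $H^1$ defect measure is supported in the characteristic set over $M$.

Let $\mu$ be the defect measure of $U_t$, pushed to $\mathbb R\times S^*M$ by dividing the spatial frequency by $-\tau$. Its projection to $\mathbb R\times M$ is the limiting energy density. Over the interior of $M$ it is invariant under $X$ [G], [Tr].

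The characteristic set avoids $(\tau,\theta)=0$, so tangential operators can be used as test operators [H, Theorem 18.1.35]. Thus, for $l,l'\in\{0,1\}$ and $A$ of order $2-l-l'$,
$$\langle A\partial_x^lw,\partial_x^{l'}w\rangle\to\int\chi^2\tau^{-2}\sigma(A)(-i\tau\xi)^l(i\tau\xi)^{l'}\,d\mu \tag{9}$$
whenever the integrand is even in the frequency.

On $S^*(\mathbb R\times\partial M)$, let $\nu_\pm$ be the defect measures of $h^\pm$ and $\nu_{+-}$ their joint measure. Put $\nu=\nu_++\nu_-$. The measure $\nu_{+-}$ is supported in $t=0$. On $\tau\ne0$, we also regard these as measures in $(t,y,\eta)$, with $\eta=-\theta/\tau$.

Let $\nu_N$ be the defect measure of $\partial_{\mathbf n}U$. By (4) and Lemma 4, $U_t|_{\partial M}$ is microlocally bounded in $L^2$ on
$$\mathcal O=\{a>0\}\cup\{r>0\}.$$
Let $\nu_D$ be its defect measure there.

Since $a\ge0$ is smooth, $\sqrt a$ is Lipschitz. By Calderón's theorem, its commutator with a first-order operator is bounded on $L^2$ [Ty, §3.6]. Thus, for $B$ of order zero,
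$$\sqrt a\,Bw_t(0)-B\sqrt a\,w_t(0)=[\sqrt a,B\partial_t]w(0)\to0\quad\text{in }L^2. \tag{10}$$
Together with the boundary condition, this gives
$$\nu_N=a(\nu-2\operatorname{Re}\nu_{+-}),\qquad a\nu_D=\nu+2\operatorname{Re}\nu_{+-}\quad\text{on }\mathcal O. \tag{11}$$
The first identity in (11) holds everywhere.

A *test function* is a real, smooth, compactly supported function $b(t,x,z)$. It need not vanish at $x=0$.

**Lemma 5.** *For every test function,*
$$\int Xb\,d\mu=\int b\,d(\nu_+-\nu_-). \tag{I}$$
*If $b|_{x=0}$ is supported in $\mathcal O$, in particular if it is zero, then*
$$2\int X(\xi b)\,d\mu=-\int b\,(d\nu_N+r\,d\nu_D). \tag{II}$$

*Proof.* Quantize $\tau b$ and $b$, with $\eta=-\theta/\tau$, as symmetric operators $A$ and $B$ with kernels supported where (6) holds. The principal symbol of $[R,B]$ is $-2i\tau(\partial_t+Y)b$.

By (9), the right side of (7) tends to $\int Xb\,d\mu$. Its left side is $\operatorname{Re}(Bw_t,w_x)|_{x=0}+o(1)$. The last term of (6) contributes $O(\|w(0)\|_{H^{1/2}}^2)=o(1)$. By (10), what remains is $\operatorname{Re}(B(h^++h^-),h^+-h^-)+o(1)$, with the density absorbed into $h^\pm$. The cross terms cancel, which proves (I).

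The right side of (8) tends to the integral of
$$\xi^2b_x+(br)_x+2\xi(\partial_t+Y)b=2X(\xi b).$$
Its left side tends to the right side of (II). ∎

**Lemma 6.** *The measure $\mu$ gives no mass to hyperbolic boundary points or to $\mathcal G_d$.*

*Proof.* Apply (II) to $x\psi(x/\delta)b$ and let $\delta\to0$. This gives $\int_{x=0}\xi^2b\,d\mu=0$, which is the first claim.

Now let $b=b(t,z)\ge0$ be supported near a point of $\mathcal G_d$, in a region where $r_x\ge2c>0$. Put
$$b_\delta=b\,\psi(x/\delta)\,\psi(r(0,z)/\delta).$$
Then $b_\delta\to b1_{\mathcal G}$ pointwise. On the support of $b_\delta$ in $S^*M$, we have $\xi^2\le C\delta$ and $X(r(0,z))=O(x)$. Therefore
$$|Xb_\delta|\le C+C\delta^{-1/2}1_{\{\delta/2\le x\le\delta\}},\qquad\text{and so}\qquad \delta\int|Xb_\delta|^2d\mu\to0. \tag{12}$$

If $b$ is supported in $\{a>0\}$, apply (II) to $b_\delta$. By (12), the limit is
$$\int_{\mathcal G}r_xb\,d\mu=-\int_{\mathcal G}b\,d\nu_N\le0.$$
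This proves the claim over $\{a>0\}$.

For general $b$, let $B_\delta$ quantize $b_\delta$ and put $v=B_\delta w$. Define
$$\Theta_0(s)=\int_0^se^{-(s'+1/2)^2/2}\,ds'.$$
This function and its derivatives are bounded. It satisfies $\Theta_0(0)=0$, $\Theta_0'>0$, $\Theta_0''(0)<0$, and $\Theta_0'''<0$ on $[0,\frac12)$. For a small fixed $\ell>0$, it follows that
$$c\Theta_0-\tfrac12\ell^3\Theta_0'''\ge c'>0\quad\text{on }[0,\infty).$$

The Fourier multiplier $\Theta=\Theta_0(\ell x\langle D_t\rangle^{2/3})$ commutes with $R$. Denote its $x$-derivatives by primes. Integration by parts gives
$$
\begin{aligned}
2\langle\Theta'v_x,v_x\rangle+\langle(\Theta R_x-\tfrac12\Theta''')v,v\rangle
={}&-\operatorname{Re}\langle Pv,2\Theta v_x+\Theta'v\rangle\\
&+\big[\tfrac12(\Theta''v,v)-\operatorname{Re}(v_x,\Theta'v)\big]_{x=0}.
\end{aligned}\tag{13}
$$
Since $\Theta_0''(0)<0$, the boundary term is at most $C\|v_x(0)\|^2$. Also $\|\Theta'v\|\le C\|\langle D_t\rangle^{2/3}v\|\to0$.

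Choose a first-order operator $Q$, commuting with time translations, whose principal symbol is $\tau\sqrt{r_x-c}$ on $\operatorname{supp}b_\delta$. Then $(R_x-c\langle D_t\rangle^2-Q^*Q)B_\delta$ has order one. Since $\Theta$ is bounded, nonnegative and commutes with $Q$,
$$\langle\Theta R_xv,v\rangle\ge c\langle\Theta\langle D_t\rangle^2v,v\rangle-o(1).$$
Thus (13) yields
$$c'\|v_t\|^2\le C\|Pv\|\,\|v_x\|+C\|v_x(0)\|^2+o(1),$$
with $C$ independent of $b$ and $\delta$.

By (9), $\|Pv\|^2\to4\int|Xb_\delta|^2d\mu$ and $\lim\|v_x\|^2=O(\delta)$. Let $k\to\infty$, then $\delta\to0$, and use (12). We obtain
$$\int_{\mathcal G}b^2d\mu\le C\int_{\mathcal G}b^2d\nu_N.$$
So $1_{\mathcal G_d}\mu\le C\nu_N$ locally. By (11), $\nu_N$ gives no mass to $\{a=0\}$. This completes the proof. ∎

## 3. Rays in the support

Let $\Sigma\subset\mathbb R\times Z$ be the image of $\operatorname{supp}\mu$. It is closed. We identify rays with their graphs.

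Say that $(P_\pm)$ holds at a boundary point $\rho$ if there is $\kappa\ge0$, with $\kappa^2r(\rho)<1$, such that
$$\pm\int X\big((1\pm\kappa\xi)b\big)\,d\mu\le0 \tag{$P_\pm$}$$
for all test functions $b\ge0$ supported near $\rho$. These are open conditions. At interior points, both hold by convention.

**Lemma 7.** *Let $\rho\in\Sigma$.*

*(a) If $\rho$ is hyperbolic, at least one of the two short half-geodesics at $\rho$ lies in $\Sigma$.*

*(b) If $(P_+)$ holds at $\rho$, a ray contained in $\Sigma$ issues from $\rho$ forward in time. If $(P_-)$ holds, one issues backward in time.*

*Proof.* At interior points, use invariance. By time reversal, it suffices in (b) to treat $(P_+)$. Put $\varpi=1+\kappa\xi$, which is positive near $\rho$.

*Step 1: hyperbolic points and $\mathcal G_d$.* By Lemma 6, $\mu$ gives no mass to $\{x=0\}$ near $\rho$. Suppose that the outgoing half-geodesic is not in $\Sigma$. Nearby points with $x>0$ and $\xi\ge0$ flow through the interior to points close to that half-geodesic. By invariance,
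$$\operatorname{supp}\mu\subset\{x\ge0,\ \xi\le0\}\quad\text{near }\rho. \tag{14}$$
If the incoming half-geodesic were also absent, $\mu$ would vanish near $\rho$. This proves (a).

Now apply $(P_+)$ to $b\psi(x/\delta)$. By (14), the term $\varpi b\,\xi\delta^{-1}\psi'(x/\delta)$ is nonnegative on $\operatorname{supp}\mu$. The other terms have integral tending to zero. Hence
$$\delta^{-1}\int b\,|\xi\psi'(x/\delta)|\,d\mu\to0.$$
Let $\varphi(t,x,\xi,z)$ be smooth and supported near the points above $\rho$. Applying interior invariance to $(1-\psi(x/\delta))\varphi$ and letting $\delta\to0$ gives $\int X\varphi\,d\mu=0$.

So $\operatorname{supp}\mu$ is locally invariant under the geodesic flow of $\tilde M$. But the forward orbit of each point above $\rho$ immediately leaves the set in (14). This contradiction proves (b) at these points.

*Step 2: a short step from $\mathcal G_0$.* Let $\rho\in\mathcal G_0$. Take a nearby point of $\Sigma\cap\mathcal G_0$, with coordinates $(t_1,0,z_1)$, and put $Y_1=Y(0,z_1)$. We claim that, for small $\delta$, the set $\Sigma$ contains a point with
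$$t=t_1+\delta,\qquad x+|z-z_1-\delta Y_1|\le C\delta^{3/2}, \tag{15}$$
uniformly in the starting point.

Translate so that $t_1=0$. For $\epsilon\ll\delta$, put
$$d=(x^2+|z-z_1-tY_1|^2+\epsilon^2)^{1/2}.$$
Where $|t|,d\le2\delta$, we have $|Xd|\le|\xi|+|Y-Y_1|\le s$, with $s=C\sqrt\delta$.

Choose a smooth nonincreasing $\psi_1\ge0$ that is positive exactly on $(-\infty,3\epsilon)$. Choose $0\le\phi\in C_c^\infty(-\epsilon,\delta+\epsilon)$ with $\phi'\ge0$ for $t\le\delta$ and $\phi'(0)>0$. Fix $N$ so that $N\varpi+X\varpi\ge0$. For $b=\phi(t)e^{Nt}\psi_1(d-st)$,
$$X(\varpi b)\ge\phi'(t)e^{Nt}\varpi\,\psi_1(d-st).$$
The right side is nonnegative for $t\le\delta$ and positive at the starting point. By $(P_+)$, the support of $\mu$ must meet $\operatorname{supp}b\cap\{t\ge\delta\}$. Letting $\epsilon\to0$ gives (15).

*Step 3: passage to the limit.* Starting at $\rho$, construct a curve $(x,z)(t)$ on a short fixed interval as follows. From a point of $\Sigma\cap\mathcal G_0$, take a straight segment to a point (15). From any other point of $\Sigma$, follow the reflected geodesic until it reaches $\mathcal G_0$. By Step 1, this geodesic stays in $\Sigma$. There are finitely many such pieces, since each segment takes time $\delta$.

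These curves are uniformly Lipschitz. As $\delta\to0$, a subsequence converges to a curve in $\Sigma$ satisfying
$$\dot z=Y(x,z),\qquad|\dot x|\le\sqrt r\quad\text{a.e.} \tag{16}$$
Near a time when the limit is outside $\mathcal G_0$, the approximating curves are reflected geodesics, and hence so is the limit. Near $\mathcal G_d$, this uses that their $x$-coordinates are uniformly strictly convex.

Suppose that the limit is in $\mathcal G_0$ at a time we call $0$. By (16), $|\dot r|\le|r_x|\sqrt r$, so
$$|\xi(t)|=\sqrt{r}\le\tfrac12\Big|\int_0^t|r_x|\Big|,\qquad x=O(t^2).$$
If $r_x=0$ at time $0$, then $\xi=o(|t|)$. If $r_x<0$, then $\frac d{dt}r(0,z)=O(x)$ gives $\xi^2\le r(0,z)=O(|t|^3)$. Thus the limit is a ray. ∎

The last argument also shows that a ray on a bounded half-open interval extends to the endpoint. Therefore a ray in $\Sigma$ can be continued in $\Sigma$ for as long as the appropriate condition $(P_\pm)$ holds.

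## 4. The initial instant

**Lemma 8.** *Let $y_0\in\partial M$ with $a(y_0)>0$. Suppose that the normal point $(t,y,\eta)=(0,y_0,0)$ is not in $\Sigma$.*

*(a) The measure $\nu_{+-}$ vanishes over a neighbourhood of $(0,y_0)$, at all frequencies.*

*(b) If $\mu$ vanishes over a neighbourhood of $(0,y_0)$, then so does $\nu$.*

*Proof.* (a) By (II), $\nu_N=\nu_D=0$ near the normal point. By (11), $\nu=0$ there. So, over a neighbourhood of $(0,y_0)$, the measure $\nu_{+-}$ is supported in $\{|\theta|\ge\epsilon|\tau|\}$ for some $\epsilon>0$.

For an integer $j\ge0$, a number $\delta>0$ and a continuous $p$ on $S^{n-2}$, put
$$m(\tau,\theta)=p\Big(\frac\theta{|\theta|}\Big)\frac{|\theta|}{|\theta|+i\delta\tau}\Big(\frac{\tau}{|\theta|+i\delta\tau}\Big)^j,$$
where $|\theta|$ is the Euclidean norm. This function is homogeneous of degree zero and continuous on the sphere. For fixed $\theta\ne0$, it is bounded and holomorphic in $\operatorname{Im}\tau<0$. By the Paley–Wiener theorem, $m(D)$ preserves support in $t\ge0$.

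Hence $(m(D)\varphi_1h^+,\varphi_2h^-)=0$ for all cutoffs $\varphi_1,\varphi_2$ supported in our neighbourhood. In the limit,
$$\int\varphi_1\overline{\varphi_2}\,m\,d\nu_{+-}=0.$$
As $\delta\to0$, the function $m$ tends to $p(\theta/|\theta|)(\tau/|\theta|)^j$ uniformly on $\{|\theta|\ge\epsilon|\tau|\}$. By the Stone–Weierstrass theorem, these limits span a dense subspace of the continuous functions on that part of the sphere. Thus $\nu_{+-}=0$.

(b) By (a), (11) and (II), we have $(a^2+r)\nu=0$ on $\tau\ne0$. It remains to treat the elliptic region $|\theta|_0>|\tau|$.

Choose $\chi$ with small support. Since $\mu$ vanishes there, $w\to0$ in $H^1$ and $Pw\to0$ in $L^2$. Let $B$ have order zero, be independent of $x$, and be microsupported in the elliptic region. Let $Q$ have order one and positive principal symbol, equal to $(|\theta|_x^2-\tau^2)^{1/2}$ on the microsupport of $B$ for small $x$. Shrink the $x$-support of $\chi$ accordingly.

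For $v=(\partial_x+Q)Bw$, both $v$ and
$$v_x-Qv=BPw+(Q_xB-BR-Q^2B)w$$
tend to zero in $L^2$, because the last operator has order one. Gårding's inequality gives
$$\|v(0)\|^2=-2\operatorname{Re}\langle Qv,v\rangle+o(1)\le o(1).$$
Apply $\sqrt a\,\partial_tQ^{-1}$ to $v(0)$, where $Q^{-1}$ is a parametrix, and use (6). With the real symbol $s=\tau(|\theta|_0^2-\tau^2)^{-1/2}$, we obtain
$$\operatorname{Op}(1+ias)h^++\operatorname{Op}(1-ias)h^-\to0$$
microlocally in $L^2$. Since $\nu_{+-}=0$, this gives $(1+a^2s^2)\nu=0$. ∎

## 5. Proof of Theorem 1

**Step 1: we may assume $\omega\le a$.** Choose a smooth $\beta$ with $\{\beta>0\}=\Gamma$ and $0\le\beta\le\omega$. Put $\tilde a=a+\beta$ and $\tilde\omega=\min(2\omega,\tilde a)$. Then $\tilde\omega$ is admissible for $\tilde a$. The sets $W$ and $\mathcal B$, and condition $(V_T)$, are unchanged.

Let $\tilde U$ be the two-sided solution with impedance $\tilde a$ and the same data as $U$. The difference $v=U-\tilde U$ has zero Cauchy data and satisfies
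$$\partial_{\mathbf n}v+\operatorname{sgn}(t)\tilde av_t=\operatorname{sgn}(t)\beta U_t.$$
If the right side of (2) is finite, then (5) gives $\iint\tilde a|v_t|^2\le\iint\beta|U_t|^2$. Hence
$$\iint\tilde\omega|\tilde U_t|^2\le6\iint\omega|U_t|^2.$$
It suffices to prove (2) for $(\tilde a,\tilde\omega)$. We drop the tildes. Now $a>0$ on $\Gamma$, and the right side of (2) is continuous in the data by (4).

**Step 2: uniqueness.** No ray on $[-T,T]$ starting over $K$ is hidden. Therefore $\max_K\operatorname{dist}(\cdot,\Gamma)<T$.

Suppose that the observation vanishes. Then $U_t$ has zero Dirichlet and Neumann data on $(-T,T)\times\Gamma$. Tataru's theorem [T1], [KKL, Theorem 3.16] says that such a solution vanishes where $|t|+\operatorname{dist}(\cdot,\Gamma)<T$. We apply it after mollifying in $t$.

By finite speed, $U_t$ also vanishes where $\operatorname{dist}(\cdot,K)>|t|$. So $U$ is stationary for small $|t|$. Thus $f_1=0$, $(\Delta-q)f_0=0$ and $\partial_{\mathbf n}f_0=0$, which gives $E(f_0,f_1)=0$.

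**Step 3: a contradicting sequence.** If (2) fails, there are data supported in $K$, of energy $1$, whose observations tend to zero. If $K=M$ and $q\equiv0$, normalize $f_0$ to have mean zero. By Step 2, the data tend weakly to zero, so §§2–4 apply.

By admissibility, $a\le C\omega$ near each point outside $\overline W$. Hence
$$\nu=0\quad\text{over }(-T,T)\times(\partial M\setminus\overline W). \tag{17}$$

Over $(-T,T)\times\Gamma$, the right sides of (I) and (II) therefore vanish. So $\int X\varphi\,d\mu=0$ there for $\varphi=b_0+\xi b_1$. Since $\xi^2=r$, this holds for all polynomials in $\xi$ with test function coefficients. By $C^1$ approximation, it holds for all smooth $\varphi$. Thus $\operatorname{supp}\mu$ is invariant there under the geodesic flow of $\tilde M$. Since it lies over $M$,
$$\Sigma\text{ contains no detected point with }|t|<T. \tag{18}$$

**Step 4: propagation.** We claim that $(P_+)$ and $(P_-)$ hold at every boundary point outside $\mathcal B$, with $|t|<T$, near which $\nu_{+-}=0$. This includes all such points with $t\ne0$.

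Off $\overline W$, use (I) and (17) with $\kappa=0$. Over $\overline W$, we have $r\ne a^2$. The point then lies in $\mathcal O$, and $2a\sqrt r<a^2+r$. So there is $\kappa$ with
$$\kappa(a^2+r)>2a,\qquad\kappa^2r<1.$$
By (11), $\nu=a\nu_D$ and $\nu_N=a^2\nu_D$ nearby. For $b\ge0$, Lemma 5 gives
$$\pm\int X((1\pm\kappa\xi)b)\,d\mu\le\int b\Big(a-\frac\kappa2(a^2+r)\Big)d\nu_D\le0.$$

**Step 5: the joint measure vanishes.** Let $y_0\in K\cap\overline W$, so that $a(y_0)>0$. Suppose that the normal point over $(0,y_0)$ is in $\Sigma$. By Lemma 7(a), one of its half-geodesics lies in $\Sigma$, say the forward one. The other case is symmetric.

By Step 4 and Lemma 7(b), it continues to a ray $\gamma:[0,t_+]\to Z$ in $\Sigma$, with $t_+>0$ and either $t_+=T$ or $\gamma(t_+)\in\mathcal B$. Because $\gamma$ leaves the boundary normally, it joins its own time reversal to form a ray on $[-t_+,t_+]$. Detected points and $\mathcal B$ are invariant under reversal of direction. By (18), this ray is hidden, contradicting $(V_T)$.

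Lemma 8(a) now gives $\nu_{+-}=0$ near $(0,y_0)$. For $y_0\notin\overline W$, the same follows from (17). For $y_0\notin K$, it follows from finite speed. So $\nu_{+-}=0$ everywhere, and Step 4 also applies at $t=0$.

**Step 6: conclusion.** Suppose that $\rho\in\Sigma\cap\{t=0\}$. By finite speed, $\rho$ lies over $K$.

If $\rho\notin\mathcal B$, continue a ray from $\rho$ within $\Sigma$, in both directions, until it reaches $\mathcal B$ or time $\pm T$. If $\rho\in\mathcal B$, then $\rho$ is hyperbolic, since $a>0$ on $K\cap\overline W$. In that case continue the half-geodesic given by Lemma 7(a), keeping $\rho$ as the other endpoint. By (18), either construction yields a hidden ray, which is impossible.

Thus $\Sigma\cap\{t=0\}=\emptyset$. By compactness, $\mu=0$ near $t=0$. By Lemma 8(b), (17) and finite speed, also $\nu=0$ near $t=0$. For small $\delta$, identity (4) gives
$$1\le\frac1\delta\int_0^\delta E(t)\,dt+\int_0^\delta\int_{\partial M}a|U_t|^2\longrightarrow0.$$
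This contradiction proves (2).

For data $(f,0)$, we have $U(t)=u(|t|)$, which gives (3). The $H^1$ estimate follows by taking $\omega=1_\Gamma$, since $\|u\|_{H^1(0,T;L^2(\Gamma))}$ also controls $\|f\|_{L^2(\Gamma)}$.

If $af|_{\partial M}=0$, the odd extension of $\int_0^tu$ is the two-sided solution with data $(0,f)$. Then (2) gives the $L^2$ estimate. ∎

## 6. Sharpness

### Proof of Theorem 2

Let $\gamma:[t_-,t_+]\to Z$ be the given hidden ray. After a small time translation, $t_-<0<t_+$, and each endpoint either has $|t_\pm|>T$ or lies in $\mathcal B\cap\{a>0\}$. Extend $\gamma$ to all times. Choose rays $\gamma_j\to\gamma$ with $\gamma_j(0)$ over the interior.

For each $j$, take the Cauchy data of a Gaussian beam [R] at $\gamma_j(0)$. These form a weakly null sequence, of energy $1$, supported in a fixed interior compact set, with $\|f_0\|_D\to1$. Near $t=0$, the measure $\mu_j$ of the corresponding two-sided solutions $U_{j,k}$ is carried by $\gamma_j$. The boundary measures $\nu_{j,\pm}$ vanish near $t=0$, so their joint measure is zero.

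By (I), condition $(P_-)$ holds for $t>0$ and $(P_+)$ for $t<0$, with $\kappa=0$. By Lemma 7, every point of the support is joined, by a ray in the support, to times near $0$. Uniqueness of rays gives
$$\mu_j=m_j(t)\,\delta_{\gamma_j(t)}\,dt,$$
where $m_j\in[0,1]$ is the limiting energy.

By (I), the part of $\nu_{j,\pm}$ in $\tau\ne0$ is carried by $\gamma_j$. Summing (I) over a partition of unity shows that this part accounts for all the energy lost in (4). So $\nu_{j,\pm}$ has no mass on $\tau=0$.

Pass to weak limits as $j\to\infty$. We obtain $\mu=m(t)\delta_{\gamma(t)}dt$, and measures $\nu_\pm$ carried by the boundary points of $\gamma$ with $\pm t\ge0$. The time marginal of $\nu_+-\nu_-$ is $-dm$. Over $\{a>0\}$, identity (II) becomes
$$2\int X(\xi b)\,d\mu=-\int b\Big(a+\frac ra\Big)d\nu. \tag{19}$$

*Contacts with $\Gamma$.* Suppose that $t_-<t<t_+$ and $\gamma(t)$ lies over $\Gamma\cap\{a>0\}$. This point is not detected, so the geodesic through it stays in $M$ for nearby times. That geodesic is a ray, hence equals $\gamma$. Locally,
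$$\int X(\xi b)\,d\mu=-\int\xi b\,dm=0,$$
because $dm$ is carried by contact times, at which $\xi=0$. By (19), $\nu=0$ near this point.

*Brewster endpoints.* Suppose that $\gamma(t_+)\in\mathcal B\cap\{a>0\}$. Let $e$ be the mass of $\nu$ there, and let $m_{\rm in}$ and $m_{\rm out}$ be the one-sided limits of $m$. The energy balance and (19) give
$$m_{\rm in}-m_{\rm out}=e,\qquad2\sqrt r\,(m_{\rm in}+m_{\rm out})=\Big(a+\frac ra\Big)e.$$
Since $r=a^2$, we get $m_{\rm out}=0$. So $m$ and $\nu$ vanish for $t>t_+$. The same argument applies at $t_-$.

Define $\omega/a$ to be zero where $a=0$. It is bounded, and continuous off $\partial\{a>0\}$. We have shown that $\nu$, restricted to $|t|\le T$, is carried by points where $\omega/a$ is continuous and zero. Therefore
$$\lim_j\limsup_k\int_{-T}^T\int\omega|\partial_tU_{j,k}|^2=0.$$
The even part of $U_{j,k}$ solves (1) with $f=f_0$, and $\|f_0\|_D\to1$. Hence (3) fails.

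If $a>0$ everywhere, then $\partial\{a>0\}$ is empty, and every continuous $\omega\ge0$ with $\{\omega>0\}=\Gamma$ is admissible. The last assertion of the theorem follows. ∎

**Remark.** The requirement $a>0$ on $K\cap\overline W$ also reflects a real obstruction. In the setting of Theorem 2, suppose that $\partial M$ is strictly convex at some $y_0\in\overline W\setminus\overline\Gamma$ with $a(y_0)=0$. Take a gliding ray from a nearby point where $a=\epsilon^2$. Along it, (19) gives
$$m(t)=\exp\Big(-\Big|\int_0^t\frac{|r_x|}a\Big|\Big).$$
Since $\sqrt a$ is Lipschitz, $m(\pm c\epsilon)\le e^{-c'/\epsilon}$. Almost all the energy is absorbed before it can reach $\Gamma$, and (3) fails for every $T$.

### The disc

Here every boundary point over $\Gamma$ is detected, and a chord subtends the angle $2\arcsin\sqrt r$.

If $\alpha\ge\pi$, a diameter has both ends in the unobserved arc, and it is hidden for every $T$. If $a\le1$ and $\alpha\ge2\arcsin a$, a chord has both ends in $\mathcal B$. In both cases Theorem 2 applies.

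Now suppose that $\alpha<2\arcsin\min(a,1)$. Successive reflection points advance by a fixed angle at most $\pi$, so they cannot skip $\Gamma$. Thus every ray of length greater than $\alpha+4$ meets $\Gamma$, and this includes gliding rays. For $T>\alpha+4$, a hidden ray must therefore have both ends in $\mathcal B$. It then contains a Brewster chord with both ends in the unobserved arc, which is too short for this. So $(V_T)$ holds.

### Failure of exact controllability

Suppose that $a>1$ on $\partial M$ and $y_0\notin\overline\Gamma$. We construct waves that the wall absorbs almost instantly; compare Majda's disappearing solutions [Ma].

Use normal coordinates centred at $y_0$, with $g(y_0)$ Euclidean. Put $a_0=a(y_0)$ and, for $0\ne\phi\in C_c^\infty(\mathbb R^{n-1}\setminus0)$,
$$\Phi(t,x,y)=\int\exp\Big(iy\cdot\theta-\frac{|\theta|(t+a_0x)}{\sqrt{a_0^2-1}}\Big)\phi(\theta)\,d\theta.$$
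This function solves the flat wave equation, satisfies $\Phi_x=a_0\Phi_t$, and decays rapidly on $\{t,x\ge0\}$.

Let $v_h=h^{1-n/2}\chi(x,y)\Phi(t/h,x/h,y/h)$, where $\chi$ is a cutoff near $y_0$ that vanishes near $\overline\Gamma$. Its initial energy is comparable to $1$. By scaling, its error in the equation is $O(h)$ in $L^1_tL^2$, and its error in the boundary condition is $O(h)$ in $L^2$. The energy estimate shows that the exact forward solution $v$ with the same Cauchy data satisfies
$$\int_0^\infty\int_\Gamma|v_t|^2=O(h^2).$$
So the usual one-sided observability inequality fails for every $T$. By duality, so does exact controllability from $\Gamma$ with $L^2$ controls. Yet $\mathcal B=\emptyset$, so (3) holds whenever GCC holds in time $2T$.

## 7. Proof of Theorem 3

The function $v=u-\tilde u$ is the unique weak solution of the wave equation with zero Cauchy data and
$$\partial_{\mathbf n}v+\tilde av_t=\beta u_t.$$
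The right side is known from the measurement. Hence so is $Lf=\sqrt{2\tilde a}\,(u_t-v_t)|_{(0,T)\times\Gamma}$.

The adjoint is also explicit. Extend $h$ by zero off $\Gamma$. Solve the wave equation backward from zero Cauchy data at $T$, with
$$\partial_{\mathbf n}p-\tilde ap_t=-\sqrt{2\tilde a}\,h.$$
Differentiating the energy pairing of $\tilde u$ and $p$ gives $(Lf,h)=(f,p|_{t=0})_D$. So $L^*h$ is the orthogonal projection of $p|_{t=0}$ onto $H_K$.

By (4), $\|L\|\le1$, so $0\le I-L^*L\le I$. The sum of the first $N$ terms of the series is
$$f-(I-L^*L)^Nf.$$
If $\max_K\operatorname{dist}(\cdot,\Gamma)<T$, then $L$ is injective by Step 2 of §5. The spectral theorem then gives $(I-L^*L)^Nf\to0$.

Under $(V_T)$, apply Theorem 1 with impedance $\tilde a$ and weight $\tilde a1_\Gamma$. It gives $L^*L\ge c>0$, and hence $\|I-L^*L\|\le1-c$.

Finally, let $\Gamma=\{a>0\}$ and $K=M$. The error operator $\mathcal K$ of [AM] evolves $(f,0)$ by (1) to time $T$, evolves it back with the Neumann condition, and takes the first component. The last two operations do not increase energy. By (4), and (3) with $\omega=a$,
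$$\|\mathcal Kf\|_D^2\le2E(T)=\|f\|_D^2-2\int_0^T\int_\Gamma a|u_t|^2\le(1-c)\|f\|_D^2.$$
Thus $\|\mathcal K\|<1$. ∎
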